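\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[all]{xy}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\QB}{\overline{\mathbb{Q}}}
\newcommand{\Line}{\mathbb{P}^1}

\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\br}{Br}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\disc}{disc}

\title{$p$-adic Approximation by Belyi Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the approximation problem for Belyi maps at non-archimedean places. Given a curve $C$ over a number field $K$, and a rational function on $C$ over each of finitely many $p$-adic completions of $K$, we construct a single Belyi map over $K$ which approximates all of these functions uniformly away from their poles and ramification points. There is a similar result for polynomials. We deduce that every self-map of a finite set of at least three points of $\Line(\CC_p)$ becomes, after an arbitrarily small perturbation, the action of a rigid rational map on its postcritical set. This is the $p$-adic counterpart of a theorem of DeMarco, Koch and McMullen. We also reduce the $abc$ conjecture for algebraic numbers of bounded degree to any one congruence class.
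\end{abstract}

\maketitle


\section{Introduction}

Let $C$ be a smooth, projective, geometrically irreducible curve over a number field $K$. For a nonconstant morphism $\varphi\colon C\to\Line$, let $\br(\varphi)$ denote the set of branch points, and call $\varphi$ a \textit{Belyi map} if $\br(\varphi)\subseteq\{0,1,\infty\}$. Belyi \cite{Belyi} proved that such maps exist, and that they can be made to send any given finite set $S\subset C(\QB)$ into $\{0,1,\infty\}$. Later work has added further conditions. Mochizuki \cite{Mochizuki} kept a second finite set, and some neighborhood of it, away from $\varphi^{-1}(\{0,1,\infty\})$. Scherr and Zieve \cite{SZ} kept a finite set away while forcing ramification along $S$. Recently Buonerba \cite{Buonerba} bounded the ramification indices.

We consider the problem of which functions are limits of Belyi maps. Over $\CC$, problems of this kind have been studied by quasiconformal methods. Answering a question of Eremenko, Bishop \cite{Bishop} showed that the trees $\varphi^{-1}([0,1])$ of Belyi polynomials approximate every plane continuum; see also \cite{BR}. These methods perturb the complex structure of a compact surface, and they do not control the field of definition. We know of no earlier treatment of the $p$-adic problem. We will solve it while keeping both the curve and the field fixed.

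For a place $v$ of $K$ above a prime $p$, let $\CC_v$ be the completed algebraic closure of $K_v$, with $\abs{p}_v=1/p$. We give $C(\CC_v)$ the chordal metric of a projective embedding, and we say that $V\subseteq C(\CC_v)$ \textit{avoids} a finite set if $V$ lies at positive distance from it. For instance, $V$ may be the whole complement of arbitrarily small discs around the points of the finite set.

\begin{thm}\label{main}
Let $C$ be a curve over a number field $K$, let $S\subset C(\QB)$ be a finite $\gal(\QB/K)$-stable set, and let $\Sigma$ be a finite set of non-archimedean places of $K$. For each $v\in\Sigma$, let $g_v\in K_v(C)$ be nonconstant, and let $V_v\subseteq C(\CC_v)$ avoid $S$ and the poles and ramification points of $g_v$. Then for every $\epsilon>0$ there is a nonconstant $\varphi\in K(C)$ such that
\begin{itemize}
\item $\br(\varphi)\subseteq\{0,1,\infty\}$
\item $\varphi(S)\subseteq\{0,1,\infty\}$
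\item $\abs{\varphi-g_v}_v<\epsilon$ on $V_v$ for every $v\in\Sigma$.
\end{itemize}
\end{thm}

The hypothesis on ramification cannot be dropped, since a ramification point in a disc survives small perturbations of the function. If we apply the theorem to $2+\eta g_v$ with $\eta$ small, we obtain an exact criterion: a subset of $C(\CC_v)$ avoids $\varphi^{-1}(\{0,1,\infty\})$ for some Belyi map $\varphi\in K(C)$ if and only if it avoids the poles and ramification points of some nonconstant function in $K_v(C)$. The results of \cite{Mochizuki,SZ} apply to finite sets and their sufficiently small neighborhoods, and do not prescribe the values of $\varphi$ there. A related recent result \cite{sheet} constructs \'etale covers of a hyperbolic $p$-adic curve having a sheet isomorphic to the exterior of finitely many small discs; there the covering curve is not prescribed.

For polynomials we have the following $p$-adic counterpart of Bishop's theorem.

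\begin{thm}\label{poly}
Let $K$ and $\Sigma$ be as above. For each $v\in\Sigma$, let $g_v\in K_v[x]$ have no critical point in the closed unit disc $V_v$ of\/ $\CC_v$. Then for every $\epsilon>0$ there is a Belyi polynomial $\varphi\in K[x]$ such that $\abs{\varphi-g_v}_v<\epsilon$ on $V_v$ for every $v\in\Sigma$.
\end{thm}

Our first application is to dynamics. The \textit{postcritical set} $P(f)$ of a rational function $f$ is the union of the forward orbits of its branch points. DeMarco, Koch and McMullen asked whether every self-map of a finite set $X\subset\Line(\QB)$ is induced by a rigid rational function $f$ with $P(f)=X$ \cite[Question~1.2]{DKM}. Here \textit{rigid} means that every nearby map with a postcritical set of the same size is conjugate to $f$. For $\#X\ge 3$ they proved that this holds after a small perturbation of $X$ in $\Line(\CC)$ \cite[Thm.~1.3]{DKM}, using iteration on Teichm\"uller space. We prove the same statement at every prime.

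\begin{thm}\label{pcf}
Let $X\subset\Line(\CC_p)$ be a finite set with $\#X\ge 3$, let $F\colon X\to X$ be any map, and let $\epsilon>0$. Then there are a rigid rational function $f\in\QB(x)\subset\CC_p(x)$ and a bijection $\iota\colon X\to P(f)$ such that
\begin{itemize}
\item $\iota$ moves each point by less than $\epsilon$
\item $f\circ\iota=\iota\circ F$.
\end{itemize}
\end{thm}

We do not settle the unperturbed question. Theorem~\ref{pcf} shows that no open $p$-adic condition on $X$ can produce a counterexample to it.

Our second application is to the $abc$ conjecture. For $x\in\QB\setminus\{0,1\}$, let $h(x)$ be the absolute logarithmic height, and put
\[
\delta(x):=\frac{1}{[\QQ(x):\QQ]}\Bigl(\log\abs{\disc\QQ(x)}+\sum_{\mathfrak p}\log N\mathfrak p\Bigr),
\]
where $\mathfrak p$ runs over the primes of $\QQ(x)$ at which $x$ reduces to $0$, $1$ or $\infty$. The \textit{$abc$ conjecture in bounded degree} asserts that, for all $d$ and all $\epsilon>0$, the function $h-(1+\epsilon)\delta$ is bounded above on numbers of degree at most $d$. We write $x\equiv x_0\pmod N$ if $\abs{x-x_0}_v\le\abs{N}_v$ at every place $v$ dividing $N$.

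\begin{thm}\label{abc}
Fix integers $x_0$ and $N\ge 2$. If the $abc$ conjecture in bounded degree holds for the numbers $x\equiv x_0\pmod N$, then it holds in general.
\end{thm}

Ellenberg \cite{Ellenberg} reduced the $abc$ conjecture over $\QQ$ to triples with $N\mid abc$. Mochizuki \cite{GenEll} reduced the conjecture in bounded degree to the family of all compactly bounded subsets. At the non-archimedean places, Theorem~\ref{abc} replaces this family by a single disc, chosen in advance.

We prove Theorem~\ref{main} by composing three maps. The first map $f$ is close to an affine function of $g_v$. It sends $V_v$ near a point $b$ which is far from the branch points of $f$, and the number of these branch points does not depend on $b$. The second map $\beta_0$ comes from Belyi's algorithm, and has no critical point in a large disc around $b$. A $p$-adic polynomial with this property is nearly affine near $b$, \textit{whatever its degree}. It therefore remains only to correct one value and one derivative, which is done by the third map.
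\[
\xymatrix@C=1.2em{
C\ar[d]^{f} & V_v\ar[d] & S\ar[d]\\
\Line\ar[d]^{\beta_0} & \{\abs{y-b}<\abs{b}\}\ar[d] & f(S)\cup\br(f)\ar[d]\\
\Line\ar[d] & \{1<\abs{y}<\infty\} & \{0,1,\infty\}\ar[d]\\
\Line & & \{0,1,\infty\}
}
\]
Section~2 constructs the first map and Section~3 the other two. The last two sections contain the applications.


\section{Reduction to $\mathbb{P}^1$}

In this section and the next we assume the hypotheses of Theorem~\ref{main} or Theorem~\ref{poly}. We call the latter the \textit{polynomial case}, and there we put $C=\Line$ and $S=\emptyset$. We may enlarge $\Sigma$, choosing any admissible $g_v$ and $V_v$ at the new places. So we assume that $\Sigma$ consists of all places of $K$ dividing a squarefree integer $P\ge 2$. We also assume that $\epsilon<1$. An algebraic number is called \textit{$P$-integral} if all its conjugates in $\CC_p$ have absolute value at most $1$ for every $p\mid P$.

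\begin{prop}\label{reduction}
There is an integer $s$ with the following property. Let $b\in\QQ$ satisfy $\abs{b}_p>1$ for all $p\mid P$, and let $c\in\QQ$ be such that $\abs{c}_p$ is sufficiently large for all $p\mid P$. Then there is a nonconstant $f\in K(C)$ such that
\begin{itemize}
\item $(f(S)\cup\br(f))\setminus\{\infty\}$ consists of at most $s$ numbers, all $P$-integral
\item $\abs{c(f-b)-g_v}_v<\epsilon$ on $V_v$ for every $v\in\Sigma$.
\end{itemize}
In the polynomial case we may take $f\in K[x]$.
\end{prop}

We will use the standard fact that a rational function is bounded on every subset of $C(\CC_v)$ which avoids its poles. Here is a consequence.

\begin{lemma}\label{perturb}
Let $\mathcal L$ be a line bundle on $C_{\CC_v}$, let $\sigma$ be a nonzero global section, and let $V$ avoid the zeros of $\sigma$. If $\tau_n\to 0$ in $H^0(\mathcal L)$, then $\tau_n/\sigma\to 0$ uniformly on $V$. In particular, $\sigma+\tau_n$ has no zero on $V$ for large $n$.
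\end{lemma}

\begin{proof}
Write $\tau_n$ in a basis $e_1,\dots,e_m$ of $H^0(\mathcal L)$. The coefficients tend to $0$, and each $e_i/\sigma$ is bounded on $V$.
\end{proof}

We first replace the functions $g_v$ by a single global function. The use of compactness of the Jacobian for such purposes is familiar from \cite{MB,Rumely}. Let $\gamma$ be the genus of $C$.

\begin{lemma}\label{global}
There is a nonconstant $g\in K(C)$ such that, for every $v\in\Sigma$, the set $V_v$ avoids the poles and ramification points of $g$, and $\abs{g-g_v}_v<\epsilon$ on $V_v$. In the polynomial case we may take $g\in K[x]$.
\end{lemma}

\begin{proof}
A polynomial has no zero in the closed unit disc exactly when its constant coefficient is nonzero and larger in absolute value than every other coefficient. This is an open condition on $g_v'$, so the polynomial case follows from weak approximation in $K$.

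In the general case, let $Z_v$ be the set of poles and ramification points of $g_v$. Choose $\rho>0$ so that $V_v$ is contained in the set $W_v$ of points at distance greater than $\rho$ from $Z_v$. Since the metric is an ultrametric, $W_v$ avoids every finite set which it does not meet.

Let $H$ be a divisor over $K$ of degree $k>0$. Fix $v$, let $D$ be the polar divisor of $g_v$, and put $e=\deg D$. Choose $j\ge 1$ with $je\ge 2\gamma$. Put $M=n!$ with $n\ge e$. The group $\pic^0_C(K_v)$ is profinite, so the class of $(M/e)(kD-eH)$ tends to $0$ as $n\to\infty$. The morphism $\sym^{je}C\to\pic_C^{je}$ is smooth, and hence open on $K_v$-points. Thus for large $n$ there is an effective divisor $E$ over $K_v$, so close to $jD$ that its support misses $W_v$, with
\[
E\sim jD-\frac{M}{e}(kD-eH).
\]
For large $n$, the divisor $E+(Mk/e-j)D$ is at least $D$ and is linearly equivalent to $MH$. Fix one $n$ which works for every $v\in\Sigma$, and put $\mathcal L=\mathcal O(MH)$. We have shown that
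\[
g_v=\tau_v/\sigma_v\quad\text{with}\quad\sigma_v,\tau_v\in H^0(C,\mathcal L)\otimes_K K_v,
\]
where $\sigma_v$ has no zero on $W_v$. The section $\sigma_v\,d\tau_v-\tau_v\,d\sigma_v=\sigma_v^2\,dg_v$ of $\mathcal L^2\otimes\Omega^1_C$ is nonzero, and it too has no zero on $W_v$.

By weak approximation, choose $\sigma,\tau\in H^0(C,\mathcal L)$ close to $\sigma_v,\tau_v$ for every $v\in\Sigma$. By Lemma~\ref{perturb}, the sections $\sigma$ and $\sigma\,d\tau-\tau\,d\sigma$ are nonzero and have no zero on $W_v$. Moreover, $\sigma/\sigma_v$ is uniformly close to $1$ on $W_v$, and $\tau/\sigma_v$ is uniformly close to the bounded function $g_v$. Hence $g=\tau/\sigma$ has the required properties.
\end{proof}

Next we move the branch points without increasing their number beyond a fixed bound. In characteristic $p$ one moves branch points by means of $p$-th powers, whose derivatives vanish \cite{Katz,Kedlaya}; Achinger \cite{Achinger} applied this device to affinoids. We use a multiplicative form of it.

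\begin{lemma}\label{powers}
Let $g_0,u\in K(C)^*$ with $g_0$ nonconstant, and suppose that every zero of $dg_0/g_0$ is a zero or a pole of $u$. Let $\Delta$ be the set of all zeros and poles of $g_0$ and of $u$, and put $F_n=g_0u^{n!}$. Fix $R>1$. For all large $n$, the function $F_n$ is nonconstant and
\begin{itemize}
\item $F_n(\Delta)\subseteq\{0,\infty\}$
\item $\br(F_n)\cup\{0,\infty\}$ has at most $2\gamma+\#\Delta$ elements
\item for $v\in\Sigma$, every branch point $w\in\CC_v$ of $F_n$ has $\abs{w}_v<1/R$ or $\abs{w}_v>R$.
\end{itemize}
If every pole of $u$ is a pole of $g_0$, then only the first alternative occurs in the last assertion.
\end{lemma}

\begin{proof}
For large $n$, the order of $F_n$ at each point of $\Delta$ is nonzero. This shows that $F_n$ is nonconstant and gives the first assertion. View
\[
\omega:=\frac{dg_0}{g_0}\quad\text{and}\quad\omega_n:=\frac{dF_n}{F_n}=\omega+n!\,\frac{du}{u}
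\]
as global sections of $\Omega^1_C(\Delta)$. Each ramification point of $F_n$ outside $\Delta$ is a zero of $\omega_n$, and there are at most $2\gamma-2+\#\Delta$ such zeros. This gives the second assertion.

Let $Q\in C(\CC_v)$ be a zero of the section $\omega$. Then $Q$ is not a zero or pole of $g_0$, since $\omega$ has nonzero residue at such points. Either $Q\in\Delta$ or $Q$ is a zero of the differential $dg_0/g_0$, so in both cases $Q$ is a zero or a pole of $u$. Thus $Q$ has a neighborhood on which $\abs{g_0}_v$ is a nonzero constant, and on which $\abs{u}_v\le 1/2$ or $\abs{u}_v\ge 2$, respectively. On this neighborhood $\abs{F_n}_v$ tends uniformly to $0$ or to $\infty$, respectively. Since $n!\to 0$ in $K_v$, Lemma~\ref{perturb} puts every zero of $\omega_n$ in one of these neighborhoods when $n$ is large. This proves the third assertion. Finally, if every pole of $u$ is a pole of $g_0$, then $Q$ must be a zero of $u$.
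\end{proof}

\begin{proof}[Proof of Proposition~\ref{reduction}]
Let $g$ be as in Lemma~\ref{global}; it is bounded on each $V_v$. In both cases we will choose $u\in K(C)^*$, independently of $b$ and $c$, with $\sup_{V_v}\abs{u-1}_v<1$ for every $v$. Then $u^{n!}\to 1$ uniformly on $V_v$, because
\[
\abs{z^p-1}_v\le\abs{z-1}_v\cdot\max\{1/p,\abs{z-1}_v\}
\]
whenever $v\mid p$ and $\abs{z-1}_v<1$. We will apply Lemma~\ref{powers} to an affine function $g_0$ of $g$, so we may take
\[
s:=2\gamma+2\deg g+2\deg u.
\]

In the polynomial case, put $u=g'/g'(0)$ and $g_0=1+g/(bc)$. The condition on $u$ holds because $g'$ has no zero in the closed unit disc. Every zero of $dg_0/g_0$ is a zero of $u$, and $u$ has no finite pole. Put $f=bF_n$. By Lemma~\ref{powers}, for large $n$ the finite branch points of $f$ have absolute value at most $1$ in every $\CC_v$. Since $\Sigma$ contains all places dividing $P$, they are $P$-integral. Also $c(f-b)\to g$ uniformly on $V_v$ as $n\to\infty$, which finishes this case.

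In the general case, let $Z$ consist of $S$ and the poles and ramification points of $g$. By Riemann--Roch there is a function $t\in K(C)$ whose set of poles is $Z$. It is bounded on each $V_v$, so after multiplying it by a power of $P$ we may assume that $\abs{t}_v\le 1/2$ there. Put
\[
u=1+t,\qquad g_0=1+\frac{g}{b^2c},\qquad f=\frac{b}{1-b(F_n-1)}.
\]
Every zero of $dg_0/g_0$ is a ramification point of $g$, and hence a pole of $u$. Also $S\subseteq\Delta$. By Lemma~\ref{powers}, for large $n$ the set $F_n(S)\cup\br(F_n)$ has at most $s$ elements, and each finite element $w$ has $\abs{w}_v\ne 1$. Hence $\abs{w-1}_v\ge 1$, and
\[
\abs{\frac{b}{1-b(w-1)}}_v=\frac{1}{\abs{w-1}_v}\le 1.
\]
The value $w=\infty$ corresponds to $f=0$. Thus $f(S)\cup\br(f)$ consists of at most $s$ numbers, all $P$-integral. Finally, if $\abs{c}_v$ is large then
\[
c(f-b)=\frac{b^2c\,(F_n-1)}{1-b(F_n-1)}\longrightarrow\frac{g}{1-g/(bc)}
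\]
uniformly on $V_v$ as $n\to\infty$, and the limit differs from $g$ by less than $\epsilon$.
\end{proof}


\section{Belyi polynomials on a disc}

In this section we collapse the branch points of $f$, while controlling the resulting polynomial near $b$. We begin with the distortion estimate mentioned in the introduction.

\begin{lemma}\label{distortion}
Let $\psi\in\CC_p[y]$ have no critical point in the disc $\abs{y-a}<r$. If $\abs{y-a}\le r/p$, then
\begin{align*}
\abs{\psi'(y)-\psi'(a)}&\le\abs{\psi'(a)}\cdot\abs{y-a}/r,\\
\abs{\psi(y)-\psi(a)-\psi'(a)(y-a)}&\le\abs{\psi'(a)}\cdot p\abs{y-a}^2/r.
\end{align*}
\end{lemma}

\begin{proof}
Factoring $\psi'$ gives $\psi'(y)=\psi'(a)\bigl(1+\sum_{k\ge 1}c_k(y-a)^k\bigr)$ with $\abs{c_k}\le r^{-k}$. This implies the first inequality. For the second, integrate term by term. Since $\abs{k+1}^{-1}\le k+1\le p^k$, we have
\[
\abs{\frac{c_k(y-a)^{k+1}}{k+1}}\le\abs{y-a}\Bigl(\frac{p\abs{y-a}}{r}\Bigr)^k\le\frac{p\abs{y-a}^2}{r}.\qedhere
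\]
\end{proof}

The next lemma follows the $p$-adic size of the points in Belyi's algorithm \cite{Belyi}. The bound depends on the number of points but not on their heights. Scherr and Zieve proved an archimedean bound of this kind for the step which makes the branch points rational \cite[proof of Prop.~3.2]{SZ}.

\begin{lemma}\label{algorithm}
Let $A\subset\QB$ be a finite $\gal(\QB/\QQ)$-stable set with at most $m$ irrational elements. For each $p\mid P$, let $r_p\ge 1$ be an upper bound for the absolute values of the elements of $A$ in $\CC_p$. Then there are a nonconstant monic $T\in\QQ[y]$ and a number $w\in\QQ^*$ such that
\begin{itemize}
\item $T(A)\cup\br(T)\subseteq\{0,w,\infty\}$
\item for $p\mid P$, all roots of $T$ and of $T-w$ in $\CC_p$ have absolute value at most $r_p/\abs{m!}_p$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $m$, and for $m=0$ induction on $\#A$. Suppose that $Q$ is monic of degree $d$ and that all its roots have absolute value at most $\rho$. Then $\abs{Q(y)}\le\rho^d$ for $\abs{y}\le\rho$, and $\abs{Q(y)}=\abs{y}^d$ for $\abs{y}>\rho$. We use this observation at each step.

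Let $m=0$. If $\#A\le 2$, we may adjoin $0$ or $1$ or both so that $A=\{a_1,a_2\}$ has two elements, and take $T=y-a_1$ and $w=a_2-a_1$. Otherwise pick $a_1<a_2<a_3$ in $A$, and positive integers $i,j$ with $a_2=(ja_1+ia_3)/(i+j)$. The finite critical points of
\[
Q=(y-a_1)^i(y-a_3)^j
\]
lie in $\{a_1,a_2,a_3\}$. So $A_1=Q(A)$ contains the finite branch points of $Q$. It has fewer elements than $A$, and is bounded by $r_p^{i+j}$. If $T_1$ and $w$ work for $A_1$, then $T_1\circ Q$ and $w$ work for $A$.

Now let $m>0$. We may assume that $A$ has exactly $m$ irrational elements. Let $Q\in\QQ[y]$ be the monic polynomial of degree $m$ with these roots, and put $\rho_p=r_p/\abs{m}_p$. For $k\ge 1$, the coefficient of $y^{m-1-k}$ in the monic polynomial $Q'/m$ has absolute value at most $r_p^k/\abs{m}_p\le\rho_p^k$. Thus the finite critical points of $Q$ are bounded by $\rho_p$. The Galois-stable set
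\[
A_1=(Q(A)\cup\br(Q))\setminus\{\infty\}
\]
is therefore bounded by $\rho_p^m$, and it has at most $m-1$ irrational elements. Let $T_1$ and $w$ work for $A_1$, and put $T=T_1\circ Q$. The roots of $T$ and of $T-w$ are bounded by $\rho_p\abs{(m-1)!}_p^{-1/m}\le r_p/\abs{m!}_p$.
\end{proof}

We now show that the value and the derivative at a distant point can be corrected without creating critical points nearby.

\begin{prop}\label{jet}
Let $A$ be a $\gal(\QB/\QQ)$-stable set of at most $m$ algebraic numbers, all $P$-integral. Let $b,c\in\QQ^*$, with $\abs{b}_p>1/\abs{m!}_p$ for all $p\mid P$, and let $\eta>0$. Then there is a Belyi polynomial $\beta\in\QQ[y]$ with $\beta(A)\subseteq\{0,1\}$ such that, for every $p\mid P$,
\begin{itemize}
\item $\beta$ has no critical point in $D_p:=\{y\in\CC_p:\abs{y-b}_p<\abs{b}_p\}$
\item $\abs{\beta(b)}_p<\eta$
\item $\abs{\beta'(b)/c-1}_p<\eta$.
\end{itemize}
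\end{prop}

\begin{proof}
We may assume that $\eta<1/P$. All estimates below are made simultaneously for all $p\mid P$, and we omit the subscript $p$. For $n\ge 1$ put $\mu_n=(n+1)^{n+1}/n^n$ and
\[
\phi_n=\mu_n\,y(1-y)^n,\qquad\chi_n=y^n(n+1-ny),\qquad\pi_n=1-(1-y)^n.
\]
The finite critical points of these polynomials lie in $\{1,\frac{1}{n+1}\}$, in $\{0,1\}$, and in $\{1\}$, respectively. Each of them is a Belyi polynomial which maps $\{0,1\}$ into itself. So composing with them on the left preserves the property of being a Belyi polynomial which maps $A$ into $\{0,1\}$.

Let $T$ and $w$ be given by Lemma~\ref{algorithm} with $r_p=1$, and put $\beta_0=T/w$. This is a Belyi polynomial with $\beta_0(A)\subseteq\{0,1\}$. Its finite critical points are roots of $T$ or of $T-w$. Every $y\in D$ has $\abs{y}=\abs{b}>1/\abs{m!}$, so $\beta_0$ has no critical point in $D$, and $\abs{T}=\abs{b}^{\deg T}$ on $D$. Evaluating $T$ at a root of $T-w$ shows that $\abs{w}\le\abs{m!}^{-\deg T}$. Hence $\abs{\beta_0}$ is constant on $D$ and greater than $1$.

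We next make the values on $D$ small. Let $k$ be a power of $P$ with $\abs{k\beta_0(b)}<1$, and put $\beta_1=\phi_{k-1}\circ\beta_0$. On $D$ we have $1<\abs{\beta_0}<\abs{1/k}$, so $\beta_1$ has no critical point there. Since $k-1$ is a unit, on $D$ we also have
\[
0<\abs{\beta_1}=\abs{k\beta_0(b)}^k<1.
\]

To correct the value at $b$, put $Y=\beta_1(b)\in\QQ$ and $\beta_2=\chi_n\circ\beta_1$. For every $n$, the polynomial $\beta_2$ has no critical point in $D$, and $\abs{\beta_2}<1$ on $D$. Moreover
\[
\beta_2(b)=Y^n(n+1-nY),\qquad
\frac{\beta_2(b)}{\beta_2'(b)}=\frac{Y(n+1-nY)}{n(n+1)(1-Y)\beta_1'(b)}.
\]
Let the positive integer $n$ tend to $1/(Y-1)$ in $\prod_{p\mid P}\Z_p$. Then $n+1-nY\to 0$, whereas $n(n+1)\to Y/(Y-1)^2\ne 0$. So we can fix $n$ with
\begin{equation}\label{small}
\abs{\beta_2(b)}<\eta\quad\text{and}\quad\abs{c\,\beta_2(b)/\beta_2'(b)}<\eta.
\end{equation}

Finally we correct the derivative. If $\ell>1$ is a power of $P$ then $\abs{\mu_\ell}=\abs{\ell}^{-\ell}$. Choose $\ell$ so large that $\lambda:=c/(\mu_\ell\beta_2'(b))$ is $P$-integral, and then choose a positive integer $N$ with $\abs{N/\lambda-1}<\eta$. The polynomial $\psi=\phi_\ell\circ\pi_N$ satisfies $\psi(0)=0$ and $\psi'(0)=N\mu_\ell$, so
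\begin{equation}\label{slope}
\abs{\psi'(0)\beta_2'(b)/c-1}<\eta.
\end{equation}
The open unit disc is preserved by $\pi_N$, and contains no critical point of $\pi_N$ or of $\phi_\ell$. Hence it contains no critical point of $\psi$. It follows that $\beta=\psi\circ\beta_2$ has no critical point in $D$. Since $\abs{\beta_2(b)}<1/p$, Lemma~\ref{distortion} with $a=0$ and $r=1$ gives
\[
\abs{\beta(b)}\le\abs{\psi'(0)\beta_2(b)}\quad\text{and}\quad
\abs{\frac{\beta'(b)}{\psi'(0)\beta_2'(b)}-1}\le\abs{\beta_2(b)}.
\]
Together with \eqref{small} and \eqref{slope}, these yield the last two assertions.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and \ref{poly}]
Let $B\ge 1$ be an upper bound for $\abs{g_v}_v$ on $V_v$, for all $v\in\Sigma$. Let $s$ be as in Proposition~\ref{reduction}, and put
\[
m=s\,[K:\QQ],\qquad b=\frac{1}{P\cdot m!}.
\]
Choose $c\in\QQ$ so that Proposition~\ref{reduction} applies and $pB^2/\abs{bc}_p<\epsilon$ for all $p\mid P$. Let $f$ be the resulting function, and let $A$ be the set of all $\gal(\QB/\QQ)$-conjugates of the finite elements of $f(S)\cup\br(f)$. Then $A$ consists of at most $m$ numbers, all $P$-integral. Let $\beta$ be given by Proposition~\ref{jet} with $\eta=\epsilon/B$, and put $\varphi=\beta\circ f$.

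The function $\varphi$ is defined over $K$, and is a polynomial if $f$ is. Both $\varphi(S)$ and $\br(\varphi)=\br(\beta)\cup\beta(\br(f))$ lie in $\{0,1,\infty\}$. Let $v\in\Sigma$ lie above $p$. On $V_v$ we have $\abs{f-b}\le B/\abs{c}<\abs{b}/p$. Since $\abs{\beta'(b)}=\abs{c}$, Lemma~\ref{distortion} with $a=b$ and $r=\abs{b}$ gives
\[
\abs{\varphi-\beta(b)-\beta'(b)(f-b)}\le\frac{pB^2}{\abs{bc}}<\epsilon.
\]
Each of $\beta(b)$, $(\beta'(b)-c)(f-b)$ and $c(f-b)-g_v$ also has absolute value less than $\epsilon$ on $V_v$. Adding these four terms gives $\abs{\varphi-g_v}<\epsilon$ on $V_v$.
\end{proof}

\begin{remark}
Theorem~\ref{main} is false at archimedean places. Suppose that a Belyi map $\varphi\in\CC(x)$ satisfies $\abs{\varphi(x)-x}<1$ for $\abs{x}\le 3$. By Rouch\'e's theorem, $\varphi$ has a holomorphic section over the disc $\abs{y}<2$. This disc contains $0$ and $1$, so the section gives a sheet fixed by the whole monodromy group. Thus $\varphi$ has degree one, and cannot send four points into $\{0,1,\infty\}$. We do not know whether the archimedean statement holds for functions whose values stay away from $0$ and $1$.
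\end{remark}


\section{Postcritical sets}

As in \cite{DKM}, we compose a Belyi map with a map having prescribed branch points, and then solve a fixed point problem. Here the contraction comes from a Belyi map which is strongly expanding near $X$.

\begin{proof}[Proof of Theorem~\ref{pcf}]
After a small perturbation we may assume that $X=\{a_1,\dots,a_n\}\subset\QB$. Write $F(a_i)=a_{F(i)}$ and $a=(a_1,\dots,a_n)$.

We first construct a family of maps with variable branch points. By the Riemann existence theorem, there is a polynomial $G\in\QB[x]$ of degree $n$ with simple critical points $c_1,\dots,c_{n-1}$ such that $G(c_j)=1/(a_j-a_n)$. Since $n\ge 3$, the polynomial $G-G(c_1)$ has a simple root $c_0$. The derivative of the $j$-th critical value with respect to the coefficient of $x^k$ is $c_j^k$. For $0\le k\le n-2$ these derivatives form an invertible Vandermonde matrix. By the implicit function theorem, $G$ and the $c_j$ therefore extend to analytic functions $G_t$ and $c_j(t)$ of $t=(t_1,\dots,t_n)\in\CC_p^n$ near $a$, where $G_t$ has degree $n$, the $c_j(t)$ are distinct, and
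\begin{equation}\label{family}
G_t'(c_j(t))=0,\qquad G_t(c_j(t))=\frac{1}{t_j-t_n},\qquad G_t(c_0(t))=G_t(c_1(t))
\end{equation}
for $1\le j\le n-1$. Let $\nu_t$ be the fractional linear transformation which sends $0,1,\infty$ to $c_1(t),c_2(t),c_0(t)$, and put
\[
R_t=t_n+\frac{1}{G_t\circ\nu_t}.
\]
Then $\br(R_t)=\{t_1,\dots,t_n\}$ and $R_t(\{0,1,\infty\})=\{t_1,t_2\}$. Put $z_j(t)=\nu_t^{-1}(c_j(t))$ for $1\le j<n$, and $z_n(t)=\nu_t^{-1}(\infty)$. Each $z_j(t)$ is a finite critical point of $R_t$ with $R_t(z_j(t))=t_j$. The $z_j$ are analytic near $a$, so on some polydisc around $a$ they have a common Lipschitz constant $\Lambda>0$ for the maximum norm.

Choose $\lambda\in\QQ$ with $\abs{\lambda}>2\Lambda$, and a polynomial $g\in\QB[x]$ with
\[
g(a_i)=z_{F(i)}(a)\quad\text{and}\quad g'(a_i)=\lambda\qquad(1\le i\le n).
\]
Choose $r\in p^{\Z}$ with $r<\epsilon$, and let $U_i$ be the disc $\abs{x-a_i}\le r$. If $r$ is small enough, then the $U_i$ are disjoint, their product $U$ lies in the above polydisc, and on $U_i$ we have $g'\ne 0$ and
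\[
\abs{g(x)-g(a_i)-\lambda(x-a_i)}\le\abs{\lambda}r/2.
\]
Apply Theorem~\ref{main} to $g$ and $\bigcup_iU_i$, over a number field containing the coefficients of $g$. We obtain a Belyi map $\beta\in\QB(x)$ such that
\[
e_i(x):=\beta(x)-z_{F(i)}(a)-\lambda(x-a_i)
\]
is bounded by $\abs{\lambda}r/2$ on $U_i$. Since $e_i$ is analytic on this disc of radius $r$, it has Lipschitz constant at most $\abs{\lambda}/2$ there. Therefore
\[
\Phi_i(t):=a_i+\lambda^{-1}\bigl(z_{F(i)}(t)-z_{F(i)}(a)-e_i(t_i)\bigr)
\]
defines a map $\Phi\colon U\to U$ with Lipschitz constant at most $1/2$. Its fixed point $t$ satisfies
\begin{equation}\label{fixed}
\beta(t_i)=z_{F(i)}(t)\qquad(1\le i\le n).
\end{equation}
Now \eqref{family} and \eqref{fixed} are algebraic equations over $\QB$ in the $t_i$, the $c_j(t)$ and the coefficients of $G_t$. The $\QB$-points of a variety over $\QB$ are dense in its $\CC_p$-points, so we may take the solution to be algebraic.

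Put $f=R_t\circ\beta$ and $\iota(a_i)=t_i$. Then $f(t_i)=t_{F(i)}$, and
\[
\br(f)=\br(R_t)\cup R_t(\br(\beta))=\{t_1,\dots,t_n\}.
\]
Hence $P(f)=\iota(X)$. Each $t_i$ is a critical point of $f$, so $f$ has a periodic critical point and is not a Latt\`es map. By Thurston's theorem, a map with finite postcritical set is rigid unless it is a flexible Latt\`es map (\cite{DH}; see \cite[\S2]{DKM}). Thus $f$ is rigid.
\end{proof}


\section{The $abc$ conjecture in a congruence class}

We use the following consequence of \cite[Thm.~2.1]{GenEll}. To prove the $abc$ conjecture in bounded degree, it suffices to prove it, for each $d$ and each $\rho>0$, on the set $E_{d,\rho}$ of numbers of degree at most $d$ whose conjugates in $\CC_p$ are at chordal distance at least $\rho$ from $\{0,1,\infty\}$ for every $p\mid N$. Indeed, that theorem reduces the conjecture to compactly bounded subsets whose support contains the primes dividing $N$. Since $\QQ_p$ has only finitely many extensions of degree at most $d$, the points of degree at most $d$ in such a subset lie in some $E_{d,\rho}$.

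\begin{proof}[Proof of Theorem~\ref{abc}]
Fix $d$ and $\rho$. For $p\mid N$, let $V_p$ be the set of points of $\Line(\CC_p)$ at distance at least $\rho$ from $S:=\{0,1,\infty\}$. For large $k$, the function $g(x)=x_0+N^kx$ satisfies $\abs{g-x_0}_p\le\abs{N}_p$ on each $V_p$. By Theorem~\ref{main}, there is a Belyi map $\varphi\in\QQ(x)$ with $\varphi(S)\subseteq S$ which satisfies the same inequality. Thus for $x\in E_{d,\rho}$, the number $\varphi(x)$ has degree at most $d$ and is congruent to $x_0$ modulo $N$. We discard the finitely many $x$ with $\varphi(x)\in S$.

The rest is the argument of Elkies \cite{Elkies}. Put $m=\deg\varphi$. By Riemann--Hurwitz, $\varphi^{-1}(S)$ consists of $S$ and $m-1$ further points. Away from finitely many rational primes, if $\varphi(x)$ reduces to a point of $S$ then $x$ reduces to a point of $\varphi^{-1}(S)$. The primes at which $x$ meets one of the $m-1$ further points contribute at most $(m-1)h(x)+O(1)$ to the normalized sum of $\log N\mathfrak p$. Also, the expression defining $\delta(\varphi(x))$ does not decrease if we compute it in the larger field $\QQ(x)$, because the exponent of the different at a prime of ramification index $e$ is at least $e-1$. Hence
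\[
\delta(\varphi(x))\le\delta(x)+(m-1)h(x)+O(1).
\]
Since $h(\varphi(x))=m\,h(x)+O(1)$, our hypothesis gives, for every $\eta>0$,
\[
\bigl(1-(m-1)\eta\bigr)h(x)\le(1+\eta)\,\delta(x)+O(1)\qquad(x\in E_{d,\rho}).
\]
The degree $m$ does not depend on $\eta$, so taking $\eta$ small proves the conjecture on $E_{d,\rho}$.
\end{proof}


\end{document}
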